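\documentclass[oneside,a4paper,11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newenvironment{result}[2]{\par\medskip\noindent{\bf #1} (#2).\ \itshape}{\par\medskip}

\newcommand{\nor}[1]{\left\|#1\right\|}
\newcommand{\bra}[1]{\left\langle #1\right\rangle}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\Z{\mathbb{Z}}
\def\XX{\mathcal{X}}
\def\EE{\mathcal{E}}
\def\FF{\mathcal{F}}
\def\CC{\mathcal{C}}
\def\bX{\bar{\mathcal{X}}}
\def\brX{\breve{\mathcal{X}}}
\def\ind{\mathbf{1}}
\def\Id{\mathrm{Id}}

\begin{document}

\title[Intertwining wavelets with swept measures]{Intertwining wavelets with swept measures\\ or a Jackson inequality uniform over graphs and levels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{94A12, 41A17, 05C81, 60J27, 60G42}
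\keywords{Graph signal processing, multiresolution analysis, Jackson's inequality, random spanning forests, harmonic measure, martingales.}

\begin{abstract}
The intertwining wavelets of Avena, Castell, Gaudilli\`ere and M\'elot give a multiresolution analysis on any finite weighted graph with Laplacian $L$. The Jackson-like inequality known for them has a remainder which does not vanish on constant signals, and its constants are products of random quantities over the levels. We first remove the remainder. We then change one ingredient of the scheme, by sweeping the mass of the discarded vertices onto the kept ones. For suitable filter parameters, the approximation $\tilde f$ of a signal $f$ at time scale $T$ then satisfies $\|\E|f-\tilde f|\|_p\le 2T\|Lf\|_p$, on every graph and for any number of levels, and it uses at most $\operatorname{Trace}(\Id+TL)^{-1}$ coefficients on average. We also prove a matching lower bound for $p=2$, a mean square error bound, and a two-sided Plancherel estimate. An example shows that sweeping cannot be omitted.
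\end{abstract}

\maketitle

\section{Introduction}

A multiresolution analysis is useful for compression when smooth signals are close to their coarse approximations. Jackson's inequality measures this closeness. A general weighted graph has no mesh size in which to express it, and an error made at a coarse level may be amplified at each step of the reconstruction. In this paper we prove a Jackson inequality with an absolute constant, on every finite weighted graph and for any number of levels, for a variant of the intertwining wavelets of Avena, Castell, Gaudilli\`ere and M\'elot \cite{ACGM}. We start from the classical statement that serves as a model.

\subsection{Jackson's inequality on regular grids.}
Analyse a signal $f$ on $\Z/n\Z$ with a wavelet having two vanishing moments, and stop when $m$ approximation coefficients remain. Discarding all details produces an error of order at most $(n/m)^2\nor{\Delta f}_p$, where $\Delta$ is the discrete Laplacian (see \cite{Cohen} for such estimates). The factor $(n/m)^2$ is the time a random walk needs to reach the coarse grid. For a graph, this suggests three questions.
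\begin{description}
\item[(Q1)] Can the error be bounded in terms of the Laplacian of $f$ alone?
\item[(Q2)] Can the constant be a time scale, with no loss due to the size of the graph or to the number of levels?
\item[(Q3)] How many coefficients are needed at a given time scale?
\end{description}

\subsection{Intertwining wavelets.}\label{original.sec}
Let $\XX$ be a set of $n$ vertices, with irreducible jump rates $w(x,y)$, $x\ne y$, reversible for a probability measure $\mu$. We set
\[
Lf(x)=\sum_{y\ne x}w(x,y)(f(x)-f(y)),\qquad w(x)=L(x,x),\qquad \alpha=\max_x w(x),
\]
and $K_q=q(q+L)^{-1}$ for $q>0$. The eigenvalues of $L$ are $0=\lambda_0<\lambda_1\le\dots\le\lambda_{n-1}\le2\alpha$, with eigenfunctions $e_i$ orthonormal in $\ell_2(\mu)$. Let $X$ be the Markov process with generator $-L$, and $H_B$ its hitting time of a nonempty set $B$. We write
\[
\Pi_B(x,y)=P_x[X(H_B)=y],
\]
and $G_B$ for the matrix $(L_{B^cB^c})^{-1}$ extended by zero to $\XX\times\XX$.

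One step of the scheme of \cite{ACGM} has two parameters $q,q'>0$. The kept vertices are the roots $\bX$ of a random spanning forest, sampled by Wilson's algorithm \cite{Wi,AG}. By the matrix-forest theorem their law is
\begin{equation}\label{law.eq}
\P[\bX=B]=q^{|B|}\det(L_{B^cB^c})/\det(q+L).
\end{equation}
The approximation coefficients are $\bar f=K_{q'}f$ on $\bX$, and the detail coefficients are $\breve f=K_{q'}f-f$ on $\brX=\XX\setminus\bX$. In the above notation, the reconstruction formula \cite[Proposition 10]{ACGM} reads
\begin{equation}\label{rec.eq}
f=\bar R\bar f+\breve R\breve f,\qquad \bar R=(\Id+L/q')\Pi_{\bX},\qquad \breve R=-(q'+L)G_{\bX}.
\end{equation}
The next step works on $\bX$, with the Schur complement $\bar L$ of $L_{\brX\brX}$ in $L$ and with the restriction of $\mu$. We call this the \emph{original scheme}. Iteration gives sets $\XX=\XX_0\supset\XX_1\supset\cdots$, approximation coefficients $f_j$ on $\XX_j$, and details $g_{j+1}$ on $\brX_j=\XX_j\setminus\XX_{j+1}$. The approximation of $f=f_0$ at level $k$ is
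\[
\tilde f_k=S_kf_k,\qquad S_k=\bar R_0\cdots\bar R_{k-1},\qquad S_0=\Id.
\]
The main approximation result of \cite{ACGM}, its Proposition 18, is
\begin{equation}\label{old.eq}
\|f-\tilde f_k\|_p\le\sum_{j<k}\frac{\bar r_0\cdots\bar r_{j-1}\breve r_j}{q'_j}\Big(\nor{Lf}_p+\sum_{l<j}d_l\nor{f}_p\Big).
\end{equation}
Here $\bar r_j$, $\breve r_j$ and $d_j$ are the $\ell_p$ operator norms of $\bar R_j$, of $\breve R_j$ and of an intertwining error, each subset carrying the unnormalized restriction of $\mu$. The right-hand side does not vanish for constant $f$. The norms are estimated in \cite{ACGM} through maximal rates and maximal hitting times, and for the forest roots only lower bounds on these maxima are given there.

\subsection{Sweeping the measure.}
We keep the forests, the filters and the reconstruction formula. We also keep the conductances $\mu(x)\bar L(x,y)$ of the reduced graph. The only change is that a discarded vertex passes its mass to the kept ones, according to harmonic measure. The graph reduced to $B$ thus carries
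\begin{equation}\label{sweep.eq}
\mu^B=\mu\Pi_B,\qquad L^B(x,y)=\frac{\mu(x)}{\mu^B(x)}\,\bar L(x,y)\quad(x,y\in B),
\end{equation}
where $\bar L$ is the Schur complement on $B$. This costs one product of a vector with $\Pi_B$, a matrix already present in \eqref{rec.eq}. We call the result the \emph{swept scheme}. Unless stated otherwise, $(\XX_j,L_j,\mu_j)$ is its graph at level $j$, with total rates $w_j(x)=L_j(x,x)$ and maximal rate $\alpha_j$. The two schemes give the same $\tilde f_1$.

The parameters $q_j,q'_j$ of step $j$ may be any positive functions of $(\XX_0,\dots,\XX_j)$, and a step may discard no vertex. A \emph{stopping level} is a bounded stopping time for the filtration $\FF_j=\sigma(\XX_0,\dots,\XX_j)$. The \emph{time scale} of level $j$ is
\[
t_j=\sum_{i<j}\frac1{q_i}.
\]

\subsection{Description of the results.}
The first result answers (Q1) for the original scheme, with arbitrary subsets. We write $p^*$ for the conjugate exponent of $p$. The constants $\beta_i$ are those of \cite{ACGM}, recalled in \eqref{beta.eq}.

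\begin{result}{Removal of the remainder}{Proposition \ref{path.prop}}
In the original scheme, for $1\le p\le\infty$,
\[
\|f-\tilde f_k\|_p\le\sum_{j<k}\frac{\bar r_0\cdots\bar r_{j-1}\breve r_j}{q'_j}\prod_{i<j}\Big(1+\frac{\alpha_i}{\beta_i}\Big)^{1/p^*}\nor{Lf}_p.
\]
\end{result}

For $p=1$ this is \eqref{old.eq} with its remainder deleted. The products over the levels are still there, and the main theorem removes them for the swept scheme. It assumes one of the following conditions on the steps $j<k$, each of which comes with a constant $C$.
\begin{description}
\item[(H1)] $1<p\le\infty$ and $q'_j\ge\kappa(q_j+2\alpha_j)$, with $\kappa\ge3000p^*$. Set $C=43$.
\item[(H2)] $p=2$ and $q'_j\ge\kappa\sqrt{q_j(q_j+2\alpha_j)}$, with $\kappa\ge8$. Set $C=5$.
\item[(H3)] $1\le p\le\infty$, $\sum_{j<k}\alpha_j/q'_j\le1/2$ and $q'_j\ge\kappa q_j$, with $\kappa\ge4$. Set $C=4$.
\end{description}
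None of them restricts the $q_j$. Under (H1) or (H2), both $q_j$ and $q'_j$ can be fixed multiples of $\alpha_j$. The product of the one-step bounds $1+2\alpha_j/q'_j$ on the norms of the $\bar R_j$ then grows exponentially in $k$. Below, $\E|f-\tilde f_k|$ is the function $x\mapsto\E|f(x)-\tilde f_k(x)|$.

\begin{result}{Jackson's inequality}{Theorem \ref{jackson.theo}}
Let $k$ be a stopping level with $t_k\le T$, and assume (H1), (H2) or (H3). For every signal $f$,
\[
\big\|\E|f-\tilde f_k|\big\|_p\le\Big(1+\frac C\kappa\Big)T\nor{Lf}_p\le2T\nor{Lf}_p.
\]
If $p=2$, $t_k=T$ and $f=e_i$, the left-hand side is at least $\big(\frac1{1+T\lambda_i}-\frac C\kappa\big)T\nor{Lf}_2$.
\end{result}

This answers (Q2). For $p=\infty$, the mean error is at most $2T\nor{Lf}_\infty$ at every vertex. For $p=2$, the lower bound shows that the leading constant $1$ cannot be decreased on any graph with at least two vertices. The next result answers (Q3).

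\begin{result}{Cardinality estimate}{Proposition \ref{bern.prop}}
If $t_k\ge T$, then
\[
\E|\XX_k|\le\sum_{i<n}\frac1{1+T\lambda_i}.
\]
\end{result}

Equality holds for a single forest with $q=1/T$. On the cycle, the last two results give back the classical rate $(n/m)^2$. We prove two more bounds which involve neither $n$ nor $k$.

\begin{result}{Mean square error}{Proposition \ref{ms.prop}}
If $t_k\le T$ and (H3) holds, then $\E\|f-\tilde f_k\|_2^2\le16\,T\bra{f,Lf}$.
\end{result}

\begin{result}{Plancherel estimate}{Proposition \ref{planch.prop}}
If $\alpha_j\le a\min(q_j,q'_j)$ for $j<k$, an explicit weighted squared norm of $(f_k,g_k,\dots,g_1)$ has mean between $\nor f_2^2/(1+a)$ and $(1+2a)\nor f_2^2$.
\end{result}

These uniform bounds are averages over the forests for a fixed signal. Section \ref{choice.sec} shows that, for $p>1$, the expectation in Jackson's inequality cannot be moved outside the norm. It also shows that the original scheme does not achieve the same balance between error and cardinality. We do not know whether a condition like (H1) suffices for $p=1$, and we have not optimized its constant. Our conditions ask for larger $q'_j$ than those used in the experiments of \cite{ACGM}, and we do not treat the sparsification used there.

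\subsection{Related works.}
To our knowledge, \eqref{old.eq} has remained the only multilevel error bound for intertwining wavelets; see \cite{Survey} for a survey of the method. A pyramid based on Schur complements appears in \cite{SFV}. Other approximation theorems on graphs have constants which depend on the geometry of the sampling set \cite{FP}, or they measure smoothness through a partition tree \cite{GNC,Erb}.

The one-step identities of Lemma \ref{one.lem} are essentially known. Avena and Gaudilli\`ere \cite{AG} computed the law of the root of a given vertex and the mean hitting time of the roots. Pilavc\i, Amblard, Barthelm\'e and Tremblay \cite{PABT} used that law to build unbiased estimators of $K_qf$ and computed their variances, a one-step precursor of Proposition \ref{ms.prop}. Moumeni \cite{Mou} records that the mean mass of the tree rooted at $x$ is $\mu(x)$. The mean inverse of a determinantally sampled principal submatrix is due, for positive definite matrices, to Mutn\'y, Derezi\'nski and Krause \cite{MDK}.

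The reduced chain \eqref{sweep.eq} is also known. It is the induced chain of Fornace and Lindsey \cite{FL}, and it is closely related to milestoning \cite{SNLSV}. In \cite{FL} it serves to approximate the semigroup from one selected subset.

What we add is the analysis of the iteration. Sweeping onto forest roots makes $(\mu_j)$ a martingale. This lets us add time scales where \eqref{old.eq} multiplies operator norms. The product $S_k$ is handled by a Duhamel expansion, which we close with estimates on the rates of the reduced graphs.

\subsection{Organization of the paper}
Section \ref{notation.sec} collects the algebra of sweeping. Section \ref{forest.sec} studies the random graphs $(\XX_j,L_j,\mu_j)$. Section \ref{filter.sec} contains the results valid for arbitrary subsets. The uniform bounds are proved in Section \ref{multi.sec}. Section \ref{choice.sec} gives a rule for the parameters and three examples.

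\section{Notations and preliminary results.}\label{notation.sec}

\subsection{Functions and kernels.}
The norm $\nor\cdot_p$ and the scalar product $\bra{\cdot,\cdot}$ refer to $\mu$, while $\nor\cdot_{p,j}$ and $\bra{\cdot,\cdot}_j$ refer to $\mu_j$. Functions, measures and matrices are restricted, or extended by zero, without change of notation. Absolute values of matrices and inequalities between matrices are entrywise.

Let $M\ge0$ be a matrix acting from $\ell_p(\nu)$ to $\ell_p(\nu')$. H\"older's inequality gives the Schur test
\begin{equation}\label{schur.eq}
M\ind\le a\ \text{ and }\ \nu'M\le b\,\nu\quad\Longrightarrow\quad\nor M_{p\to p}\le a^{1/p^*}b^{1/p}.
\end{equation}
In particular $K_q$ is a contraction of each $\ell_p(\mu)$. We set $A(x,y)=\mu(x)L(x,y)$, which is a symmetric matrix, and $\EE(u)=\bra{u,Lu}=u^tAu$.

\subsection{Harmonic extension and sweeping.}
The Schur complement $\bar L$ is the Laplacian of an irreducible process on $B$, reversible for $\mu$ \cite[Lemma 8]{ACGM}. Hence $(B,L^B,\mu^B)$ satisfies our standing assumptions. We define
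\[
A_B=A\Pi_B,\qquad \EE_B(u)=u^tA_Bu,\qquad \Pi_B^*(y,x)=\frac{\mu(x)\Pi_B(x,y)}{\mu^B(y)}\quad(y\in B).
\]
Thus $\Pi_B^*$ is the adjoint of $\Pi_B:\ell_2(\mu^B)\to\ell_2(\mu)$.

\begin{lem}\label{alg.lem}
Let $\emptyset\ne B'\subset B\subset\XX$.
\begin{enumerate}
\item $G_B$ is nonnegative and self-adjoint, $G_B\ind(x)=E_x[H_B]$, and $\Id-\Pi_B=G_BL$.
\item $A_B=\Pi_B^tA=\Pi_B^tA\Pi_B$. This matrix equals $\mu^B(x)L^B(x,y)$ on $B\times B$ and vanishes elsewhere. Moreover $\EE_B(u)=\EE(\Pi_Bu)\le\EE(u)$.
\item $\Pi_B$ and $\Pi_B^*$ are stochastic, they are contractions between $\ell_p(\mu^B)$ and $\ell_p(\mu)$, and $L^Bu=\Pi_B^*Lu$ for every $u$ on $\XX$.
\item In the graph $(B,L^B,\mu^B)$, the hitting kernel of $B'$ is the restriction of $\Pi_{B'}$, and the reduction to $B'$ is $(B',L^{B'},\mu^{B'})$. If $\Gamma$ is the Green matrix of that graph killed on $B'$, then
\[
A_{B'}=A_B\Pi_{B'},\qquad G_{B'}=G_B+\Pi_B\Gamma\Pi_B^*.
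\]
\end{enumerate}
\end{lem}

\begin{proof}
(1) $G_B(x,y)$ is the mean time spent at $y$ before $H_B$. Both $u-\Pi_Bu$ and $G_BLu$ vanish on $B$ and have Laplacian $Lu$ outside $B$, so they are equal.

(2) The rows of $A\Pi_B$ outside $B$ vanish, and $\Pi_B(x,\cdot)$ is the Dirac mass at $x$ for $x\in B$. Hence $A\Pi_B=\Pi_B^tA\Pi_B$, which is symmetric. By (1), $L\Pi_B=L-LG_BL$, and this equals $\bar L$ on $B\times B$. The inequality is Dirichlet's principle.

(3) We have $\mu\Pi_B=\mu^B$ and $\mu^B\Pi_B^*=\mu$, so \eqref{schur.eq} applies. The identity is $A_B=\Pi_B^tA$ with row $y$ divided by $\mu^B(y)$.

(4) The strong Markov property gives $\Pi_B\Pi_{B'}=\Pi_{B'}$. Hence $A_B\Pi_{B'}=A_{B'}$ and $\mu^B\Pi_{B'}=\mu^{B'}$. The first equality shows that the columns of $\Pi_{B'}$ are $L^B$-harmonic on $B\setminus B'$, and the claims on the reduction follow. Now let $v=G_{B'}u$. Since $Lv=u$ outside $B'$, (1) gives $v=\Pi_Bv+G_Bu$. For $y\in B\setminus B'$ the measure $\Pi_B^*(y,\cdot)$ does not charge $B'$, so (3) gives $L^Bv(y)=\Pi_B^*u(y)$. As $v=0$ on $B'$, we get $v=\Gamma\Pi_B^*u$ on $B$.
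\end{proof}

\section{Random forests and the downsampling procedure.}\label{forest.sec}

\subsection{A single forest.}
We include a short proof of the one-step identities (compare \cite{AG,MDK}).

\begin{lem}\label{one.lem}
Under \eqref{law.eq}, $\E[\Pi_{\bX}]=K_q$ and $\E[G_{\bX}]\le(q+L)^{-1}$. Consequently
\[
\E[\mu^{\bX}]=\mu,\qquad\E[\EE_{\bX}(u)]=\bra{u,LK_qu},
\]
and $\P[x\notin\bX]=1-K_q(x,x)$ lies between $w(x)/(q+2\alpha)$ and $w(x)/q$.
\end{lem}

\begin{proof}
For any square matrix $M$, $\det(q+M)=\sum_{B\subset\XX}q^{|B|}\det(M_{B^cB^c})$. Differentiating with respect to the entries of $M$ at $M=L$ gives
\[
(q+L)^{-1}=\frac{\operatorname{adj}L}{\det(q+L)}+\E[G_{\bX}],
\]
where the adjugate comes from $B=\emptyset$. It is nonnegative, being the limit of $\det(s+L)(s+L)^{-1}$ as $s\downarrow0$, and $(\operatorname{adj}L)L=0$. This proves the bound on $\E[G_{\bX}]$, and gives $\E[\Pi_{\bX}]=\Id-(q+L)^{-1}L=K_q$. The other identities follow from $\mu K_q=\mu$, $\EE_B(u)=\bra{u,L\Pi_Bu}$ and $\Pi_B(x,x)=\ind_{x\in B}$. Finally, $\Id-K_q$ lies between $L/(q+2\alpha)$ and $L/q$ as a quadratic form.
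\end{proof}

\subsection{The iterated procedure.}
We write $\Pi_j,G_j,A_j,\EE_j$ for the objects attached to $B=\XX_j$ in the initial graph, and $\E_j$ for expectation given $\FF_j$. We also set
\begin{gather*}
\tau_j=\frac1{q_j},\qquad\sigma_j=\frac1{q'_j},\qquad\delta_j=\frac1{q_j+2\alpha_j},\qquad s_j=\sum_{i<j}\sigma_i,\\
K_j=(\Id+\tau_jL_j)^{-1},\qquad K'_j=(\Id+\sigma_jL_j)^{-1},\qquad c_j(y)=\EE_j(\ind_y)=\mu_j(y)w_j(y).
\end{gather*}
Note that $t_{j+1}$ and $s_{j+1}$ are $\FF_j$-measurable. Up to a stopping level all random variables take finitely many values, so all expectations below are finite.

By Lemma \ref{alg.lem}(4), $\mu_j=\mu\Pi_j$. Moreover, given the past of a stopping level $J$, the later steps form a swept scheme on $(\XX_J,L_J,\mu_J)$, whose hitting kernels are restrictions of the $\Pi_j$. We refer to this as \emph{restarting at $J$}. The sequence $c_j(y)$ is nonincreasing, and $\mu_j(y)$ is nondecreasing as long as $y\in\XX_j$. Hence $\alpha_j$ is nonincreasing.

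For an $\FF_j$-measurable function $u$, Lemma \ref{one.lem} gives
\begin{equation}\label{mart.eq}
\E_j[\mu_{j+1}]=\mu_j,\qquad\E_j[\EE_{j+1}(u)]=\bra{u,L_jK_ju}_j.
\end{equation}
Let $k$ be a stopping level, $u_j$ adapted functions, and $a_j\ge0$ adapted numbers whose sum over $j<k$ is at most a constant $a$. Jensen's inequality and optional stopping for $(\mu_j)$ give, for $1\le r<\infty$,
\begin{equation}\label{sum.eq}
\E\Big\|\sum_{j<k}a_ju_j\Big\|_{r,k}^r\le a^{r-1}\,\E\sum_{j<k}a_j\nor{u_j}_{r,j}^r.
\end{equation}

\begin{prop}[Hitting times]\label{hit.prop}
For every stopping level $k$ and every $x\in\XX$, $\E[G_k\ind(x)]\le\E[t_k]$.
\end{prop}

\begin{proof}
Let $\Gamma_j$ be the Green matrix of $L_j$ killed on $\XX_{j+1}$. By Lemma \ref{alg.lem}, $G_{j+1}\ind=G_j\ind+\Pi_j\Gamma_j\ind$. By Lemma \ref{one.lem}, $\E_j[\Gamma_j\ind]\le\tau_j$. So $G_j\ind(x)-t_j$ is a supermartingale starting from $0$.
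\end{proof}

\subsection{Energy and cardinality.}

\begin{prop}[Bernstein's inequality and cardinality]\label{bern.prop}
Let $T>0$ and let $k$ be a stopping level. For every function $u$ and every vertex $y$,
\begin{gather}
\E[\EE_k(u)\ind_{t_k\ge T}]\le\bra{u,L(\Id+TL)^{-1}u}\le\nor u_2^2/T,\label{bern.eq}\\
\E\sum_{j<k}\ind_{t_j\ge T}\,\delta_j\mu_j(y)w_j(y)^2\le\mu(y)/T.\label{square.eq}
\end{gather}
If $t_k\ge T$ almost surely, then $\E|\XX_k|\le\sum_{i<n}(1+T\lambda_i)^{-1}$.
\end{prop}

\begin{proof}
We use the semigroup property of quadratic inf-convolutions. For $s\ge0$ let $Q_j(s,u)=\bra{u,L_j(\Id+sL_j)^{-1}u}_j$. This is nonincreasing in $s$, it equals $\EE_j(u)$ at $s=0$, and for $s>0$
\[
Q_j(s,u)=\min_v\big\{\EE_j(v)+\nor{u-v}_{2,j}^2/s\big\}.
\]
For $\FF_j$-measurable $s>0$ and $v$, \eqref{mart.eq} therefore gives
\[
\E_j[Q_{j+1}(s,u)]\le Q_j(\tau_j,v)+\nor{u-v}_{2,j}^2/s.
\]
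Minimizing over $v$ in an eigenbasis of $L_j$, we obtain $\E_j[Q_{j+1}(s,u)]\le Q_j(s+\tau_j,u)$. For $s=0$ this is \eqref{mart.eq}. Since $(T-t_{j+1})^++\tau_j\ge(T-t_j)^+$, the sequence $Q_j((T-t_j)^+,u)$ is a nonnegative supermartingale. This proves \eqref{bern.eq}.

The spectrum of $L_j$ lies in $[0,2\alpha_j]$, so \eqref{mart.eq} also gives
\[
c_j(y)-\E_j[c_{j+1}(y)]=\bra{L_j\ind_y,(q_j+L_j)^{-1}L_j\ind_y}_j\ge\delta_j\mu_j(y)w_j(y)^2.
\]
Sum this over $J\le j<k$, where $J=k\wedge\inf\{j:t_j\ge T\}$. The left-hand side of \eqref{square.eq} is then at most $\E[c_J(y)\ind_{t_J\ge T}]$, and \eqref{bern.eq} applies with $u=\ind_y$.

Finally, $\EE_k(e_i)=\lambda_i\bra{e_i,\Pi_ke_i}$ and $\Pi_ke_0=e_0$. If $t_k\ge T$, then \eqref{bern.eq} yields
\begin{equation}\label{diag.eq}
\E\bra{e_i,\Pi_ke_i}\le(1+T\lambda_i)^{-1}\qquad(0\le i<n).
\end{equation}
It remains to sum over $i$, since the trace of $\Pi_k$ is $|\XX_k|$.
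\end{proof}

\subsection{Rates of the reduced graphs.}
By \eqref{bern.eq}, a vertex drawn from $\mu_j$ at time scale $t$ has mean rate at most $1/t$. To treat (H1) we need similar information from an arbitrary starting point.

\begin{prop}[Rate estimates]\label{rate.prop}
Let $k$ be a stopping level with $t_k\le T$, and set $W_j=(w_j+1/T)^{1/3}$. For all $x,y\in\XX$,
\begin{align}
\E\sum_{j<k}\delta_j\,\Pi_j(w_j^{1/3})(x)&\le20\,T^{2/3},\label{rate1.eq}\\
\E\sum_{j<k}\delta_j\,(|A_j|W_j)(y)&\le500\,\mu(y)W_0(y).\label{rate2.eq}
\end{align}
\end{prop}

The proof uses a comparison of harmonic measure with the swept measure.

\begin{lem}\label{harm.lem}
For $D\subset\XX_j$, $x\in\XX$ and $\lambda>0$,
\[
\Pi_j\ind_D(x)\le\lambda G_j\ind(x)+\sum_{y\in D}(\lambda+L)^{-1}(x,y)\,\frac{\mu_j(y)}{\mu(y)}\,(\lambda+w_j(y)).
\]
\end{lem}

\begin{proof}
Write $H=H_{\XX_j}$. For $y\in\XX_j$ let $v(x)=E_x[e^{-\lambda H}\ind_{X(H)=y}]$. Then $0\le v\le1$, and $v=\ind_y$ on $\XX_j$. The function $(\lambda+L)v$ vanishes outside $\XX_j$ and is nonpositive on $\XX_j\setminus\{y\}$. At $y$,
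\begin{align*}
\mu(y)\,(\lambda+L)v(y)&=\bra{\Pi_j\ind_y,(\lambda+L)v}\\
&=\lambda\bra{\Pi_j\ind_y,v}+v^tA_j\ind_y\le\lambda\mu_j(y)+c_j(y).
\end{align*}
Since $(\lambda+L)^{-1}\ge0$, $v(x)$ is at most the term indexed by $y$ in the statement. We conclude with $1\le\lambda H+e^{-\lambda H}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{rate.prop}]
\emph{Proof of \eqref{rate1.eq}.} For $b>0$ let
\[
I_b=\{j<k:\ b<t_j,\ t_{j+1}\le2b\},
\]
so that $\sum_{j\in I_b}\delta_j\le b$. All elements of $I_b$ precede the stopping level $J=k\wedge\inf\{j:t_{j+1}>2b\}$, and $t_J\le2b$. Since $G_j\ind$ is nondecreasing in $j$, Proposition \ref{hit.prop} gives $\E\sum_{j\in I_b}\delta_jG_j\ind(x)\le2b^2$.

Let $\xi\ge1/b$. Apply Lemma \ref{harm.lem} with $D=\{w_j>\xi\}$ and $\lambda=b^{-3/2}\xi^{-1/2}\le\xi$. On $D$ we have $\lambda+w_j\le2w_j^2/\xi$, and the rows of $(\lambda+L)^{-1}$ sum to $1/\lambda$. By \eqref{square.eq},
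\[
\E\sum_{j\in I_b}\delta_j\Pi_j\ind_{\{w_j>\xi\}}(x)\le2\lambda b^2+\frac2{\lambda\xi b}=4\sqrt{b/\xi}.
\]
Now $w^{1/3}\le b^{-1/3}+\frac13\int_{1/b}^\infty\xi^{-2/3}\ind_{w>\xi}\,d\xi$, whence
\[
\E\sum_{j\in I_b}\delta_j\Pi_j(w_j^{1/3})(x)\le b^{2/3}+8b^{2/3}.
\]
At most one index $j<k$ with $t_{j+1}\in(b,2b]$ lies outside $I_b$. It contributes at most $\delta_j\alpha_j^{1/3}\le\delta_j^{2/3}\le(2b)^{2/3}$. So the indices with $t_{j+1}\in(b,2b]$ contribute at most $11b^{2/3}$ in the mean. Summing over $b=2^{-m}T$, $m\ge1$, gives \eqref{rate1.eq}, since $11/(2^{2/3}-1)<20$.

\emph{Proof of \eqref{rate2.eq}.} Set $b_m=2^mW_0(y)^{-3}$ for $m\ge0$. Let $k_0=0$, let $k_m=k\wedge\inf\{j:t_j\ge b_{m-1}\}$ for $m\ge1$, and let $\Omega_m=\{k_m<k\}$. We bound the contribution of the block $k_m\le j<k_{m+1}$. This block is empty outside $\Omega_m$, and $\Omega_m$ is empty unless $b_m\le2T$, which we now assume. We have
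\begin{equation}\label{block.eq}
\E[c_{k_m}(y)\ind_{\Omega_m}]\le2\mu(y)/b_m,
\end{equation}
by \eqref{bern.eq} if $m\ge1$, and by $w_0(y)\le1/b_0$ if $m=0$. Every index of the block is at most
\[
J=k\wedge\inf\{j\ge k_m:t_{j+1}>b_m\}.
\]

Consider first the indices $k_m\le j<J$. We have $t_J-t_{k_m}\le b_m$ and $W_j\le w_j^{1/3}+(2/b_m)^{1/3}$. Restarting at $k_m$ and using \eqref{rate1.eq}, we get
\[
\E_{k_m}\sum_{k_m\le j<J}\delta_j\Pi_jW_j\le22\,b_m^{2/3}\quad\text{on }\XX_{k_m}.
\]
By Lemma \ref{alg.lem}(4), $|A_j|\le|A_{k_m}|\Pi_j$, and row $y$ of $|A_{k_m}|$ sums to $2c_{k_m}(y)$. By \eqref{block.eq}, these indices contribute at most $88\mu(y)b_m^{-1/3}$.

There remains the index $J$, when $J<k$. Then $q_J\ge1/T$, so $W_J\le\delta_J^{-1/3}$ everywhere. As $\delta_Jc_J(y)\le\mu_J(y)$,
\[
\delta_J(|A_J|W_J)(y)\le2\delta_J^{2/3}c_J(y)\le2\mu_J(y)^{2/3}\big(c_{k_m}(y)\ind_{\Omega_m}\big)^{1/3}.
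\]
By H\"older's inequality, $\E[\mu_J(y)]=\mu(y)$ and \eqref{block.eq}, the mean of the last expression is at most $3\mu(y)b_m^{-1/3}$. Summing over $m$ gives \eqref{rate2.eq}, since $91/(1-2^{-1/3})<500$.
\end{proof}

For $p=2$, the following analogue of Hardy's inequality leads to better constants.

\begin{lem}\label{hardy.lem}
Let $\eta_j$ be adapted functions on $\XX_j$, and let $u_j=\sum_{i<j}\tau_i\eta_i$ on $\XX_j$. For every stopping level $k$,
\[
\E\sum_{j<k}\delta_j\big\||L_j|u_j\big\|_{2,j}^2\le36\,Y^2,\qquad\text{where}\quad Y^2=\E\sum_{j<k}\tau_j\nor{\eta_j}_{2,j}^2.
\]
\end{lem}

\begin{proof}
For real numbers $u,\eta$ and $\lambda,\tau\ge0$,
\[
\frac{\lambda(u+\tau\eta)^2}{1+\tau\lambda}+\frac{\tau(\lambda u-\eta)^2}{1+\tau\lambda}=\lambda u^2+\tau\eta^2.
\]
Applied in an eigenbasis of $L_j$ and combined with \eqref{mart.eq}, this gives
\[
\E_j[\EE_{j+1}(u_{j+1})]+\delta_j\nor{L_ju_j-\eta_j}_{2,j}^2\le\EE_j(u_j)+\tau_j\nor{\eta_j}_{2,j}^2.
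\]
We sum over $j<k$ and use $u_0=0$, $\delta_j\le\tau_j$ and the triangle inequality. This yields $\E\sum_{j<k}\delta_j\nor{L_ju_j}_{2,j}^2\le4Y^2$. Now apply this bound to the functions $\eta_j\ind_y$, keep only the coordinate $y$ on the left, and sum over $y$. We obtain $\E\sum_{j<k}\delta_j\nor{w_ju_j}_{2,j}^2\le4Y^2$. The lemma follows from $|L_j|u_j=2w_ju_j-L_ju_j$.
\end{proof}

\section{The weighting and filtering procedures.}\label{filter.sec}

In this section $(\XX_j)$ is any nonincreasing sequence of nonempty sets. The original scheme appears only in Proposition \ref{path.prop}(1).

\subsection{Propagation of smoothness.}
The remainder in \eqref{old.eq} comes from comparing $L_{j+1}f_{j+1}$ with the restriction of
\[
z_j=K'_jL_jf_j.
\]
In the swept scheme, $L_{j+1}f_{j+1}$ is exactly an average of $z_j$.

\begin{lem}\label{smooth.lem}
For $1\le p\le\infty$ and $j\ge0$,
\[
\nor{L_{j+1}f_{j+1}}_{p,j+1}\le\nor{z_j}_{p,j}\le\nor{L_jf_j}_{p,j}\le\nor{Lf}_p,\qquad\EE_j(f_j)\le\EE(f).
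\]
Moreover $g_{j+1}=-\sigma_jz_j$ on $\brX_j$, and $f-f_k=\sum_{j<k}\sigma_jz_j$ on $\XX_k$.
\end{lem}

\begin{proof}
Apply Lemma \ref{alg.lem}(3) to the graph of level $j$, with $B=\XX_{j+1}$ and $u=K'_jf_j$. It shows that $L_{j+1}f_{j+1}$ is the image of $z_j$ by a contraction. The kernel $K'_j$ is a contraction too. Next, $\EE_{j+1}(f_{j+1})\le\EE_j(K'_jf_j)\le\EE_j(f_j)$. The last two claims follow from $f_j-K'_jf_j=\sigma_jz_j$.
\end{proof}

\subsection{Jackson's inequality for arbitrary subsets.}
For one step, the constants $\beta$ and $\gamma$ of \cite{ACGM} are given by
\begin{equation}\label{beta.eq}
\frac\alpha\beta=\max_{y\in\bX}\sum_{x\ne y}w(y,x)E_x[H_{\bX}],\qquad\frac1\gamma=\max_xE_x[H_{\bX}].
\end{equation}
We write $\beta_j,\gamma_j$ for their values at step $j$ of the scheme under consideration.

\begin{prop}[Removal of the remainder]\label{path.prop}
Let $1\le p\le\infty$.
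\begin{enumerate}
\item In the original scheme, with its own maximal rates $\alpha_i$,
\[
\|f-\tilde f_k\|_p\le\sum_{j<k}\frac{\bar r_0\cdots\bar r_{j-1}\breve r_j}{q'_j}\prod_{i<j}\Big(1+\frac{\alpha_i}{\beta_i}\Big)^{1/p^*}\nor{Lf}_p.
\]
\item In the swept scheme,
\[
\|f-\tilde f_k\|_p\le\sum_{j<k}\frac1{\gamma_j}\prod_{i\le j}\Big(1+\frac{2\alpha_i}{q'_i}\Big)\nor{Lf}_p.
\]
\end{enumerate}
\end{prop}

\begin{proof}
In both schemes, \eqref{rec.eq} gives $f-\tilde f_k=\sum_{j<k}S_j\breve R_jg_{j+1}$, with $g_{j+1}=-\sigma_jK'_jL_jf_j$ on $\brX_j$.

(1) All norms here refer to unnormalized restrictions of $\mu$. Consider one step, and let $M=\Id-LG_{\bX}$ be the adjoint of $\Pi_{\bX}$ in $\ell_2(\mu)$. It is nonnegative, its rows outside $\bX$ vanish, $\mu M=\mu$, and $M\ind\le1+\alpha/\beta$. On $\bX$,
\[
\bar L\bar f=(L-LG_{\bX}L)K_{q'}f=MK_{q'}Lf.
\]
By \eqref{schur.eq}, step $i$ multiplies the norm of the Laplacian of the signal by at most $(1+\alpha_i/\beta_i)^{1/p^*}$. Inserting this in the above sum proves the claim.

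(2) We have $\breve R_jg_{j+1}=(\Id+\sigma_jL_j)\Gamma_jz_j$. By \eqref{schur.eq}, $\Gamma_j$ has norm at most $1/\gamma_j$, while $\Id+\sigma_iL_i$ and $\bar R_i$ have norm at most $1+2\alpha_i\sigma_i$. We conclude with Lemma \ref{smooth.lem}.
\end{proof}

\subsection{Expansion of the approximation operator.}
We now compare $S_k$ with $\Pi_k$, by duality. Given a function $\varphi\ge0$ on $\XX$, define on $\XX_j$
\begin{equation}\label{psi.eq}
\varphi_j(y)=\frac1{\mu_j(y)}\sum_x\mu(x)\varphi(x)|S_j(x,y)|,\qquad\psi_j=\sum_{i<j}\sigma_i\varphi_i.
\end{equation}

\begin{lem}\label{duhamel.lem}
For every $j$ and every function $u$ on $\XX_j$,
\[
\bra{\varphi,|S_ju-\Pi_ju|}\le\bra{\psi_j,|L_ju|}_j,\qquad\varphi_j\le\Pi_j^*\varphi+|L_j|\psi_j.
\]
\end{lem}

\begin{proof}
For $i<j$ we have $S_{i+1}\Pi_j=S_i(\Id+\sigma_iL_i)\Pi_j$. By Lemma \ref{alg.lem}(4), $L_i\Pi_j(z,y)=A_j(z,y)/\mu_i(z)$ for $z\in\XX_i$. Summing over $i$ gives the Duhamel formula
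\begin{equation}\label{duhamel.eq}
S_j-\Pi_j=\sum_{i<j}\sigma_iS_iL_i\Pi_j.
\end{equation}
Hence
\[
\bra{\varphi,|S_ju-\Pi_ju|}\le\sum_{i<j}\sigma_i\sum_{z\in\XX_j}\varphi_i(z)|A_ju(z)|=\bra{\psi_j,|L_ju|}_j.
\]
For $u=\ind_y$ the right-hand side equals $\mu_j(y)(|L_j|\psi_j)(y)$, because $A_j$ is symmetric. This gives the second inequality.
\end{proof}

\section{The multiresolution scheme.}\label{multi.sec}

We return to the sets sampled from the forests. Under each of (H1), (H2) and (H3) we have $\sigma_j\le\tau_j/\kappa$ for $j<k$. Thus $t_k\le T$ implies $s_k\le T/\kappa$.

\subsection{Stability of the approximation operator.}

\begin{prop}\label{stab.prop}
Let $k$ be a stopping level with $t_k\le T$, and assume (H1), (H2) or (H3). For every $\varphi\ge0$,
\[
\E\nor{\psi_k}_{p^*,k}\le(C-1)\frac T\kappa\nor\varphi_{p^*}.
\]
\end{prop}

\begin{proof}
Write $r=p^*$ and $\varepsilon=1/\kappa$.

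\emph{Case (H1).} Here $1\le r<\infty$, $\sigma_j\le\varepsilon\delta_j$ and $r\varepsilon\le1/3000$. We first derive a linear inequality for $\chi_j=\psi_j^r/s_j^{r-1}$, with $\chi_0=0$. By Lemma \ref{duhamel.lem},
\[
\psi_{j+1}\le\sigma_j\Pi_j^*\varphi+(\Id+\sigma_j|L_j|)\psi_j\quad\text{on }\XX_{j+1}.
\]
By convexity, $(a+b)^r/(\sigma+s)^{r-1}\le a^r/\sigma^{r-1}+b^r/s^{r-1}$ for $a,b\ge0$ and $\sigma,s>0$. The rows of $\Id+\sigma_j|L_j|$ sum to $1+2\sigma_jw_j$. Jensen's inequality therefore gives
\[
\chi_{j+1}\le\sigma_j\Pi_j^*(\varphi^r)+(1+2\sigma_jw_j)^{r-1}(\Id+\sigma_j|L_j|)\chi_j,
\]
which also holds for $j=0$, since $\psi_0=0$. For $j<k$ we have $r\sigma_jw_j\le1/4$, so $(1+2\sigma_jw_j)^r\le1+3r\sigma_jw_j\le2$. Comparing diagonal and off-diagonal entries separately, we see that the matrix acting on $\chi_j$ is at most $\Id+3r\sigma_j|L_j|$. Hence, for $j\le k$,
\begin{equation}\label{chi.eq}
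\chi_j\le\varepsilon\sum_{i<j}\delta_i\eta_i\quad\text{on }\XX_j,\qquad\text{where}\quad\eta_i=\Pi_i^*(\varphi^r)+3r|L_i|\chi_i.
\end{equation}

Let $W_j$ be as in Proposition \ref{rate.prop}, and let $I=\E\sum_{j<k}\delta_j\bra{\eta_j,W_j}_j$, a finite number. By \eqref{rate1.eq} and $W_j\le w_j^{1/3}+T^{-1/3}$, the first part of $\eta_j$ contributes to $I$ the amount
\[
\Big\langle\varphi^r,\E\sum_{j<k}\delta_j\Pi_jW_j\Big\rangle\le21\,T^{2/3}\nor\varphi_r^r.
\]
By the symmetry of $A_j$ and \eqref{chi.eq}, the second part contributes at most
\[
3r\varepsilon\,\E\sum_{i<k}\delta_i\sum_{y\in\XX_i}\eta_i(y)\,\E_i\sum_{i\le j<k}\delta_j(|A_j|W_j)(y).
\]
Restarting at $i$ and using \eqref{rate2.eq}, the inner expectation is at most $500\mu_i(y)W_i(y)$. So this contribution is at most $1500r\varepsilon I\le I/2$. It follows that $I\le42\,T^{2/3}\nor\varphi_r^r$.

Finally, \eqref{chi.eq}, \eqref{sum.eq} with exponent $1$, and $W_i\ge T^{-1/3}$ give $\E\nor{\chi_k}_{1,k}\le\varepsilon T^{1/3}I$. Since $s_k\le\varepsilon T$, we get $\E\nor{\psi_k}_{r,k}^r\le42(\varepsilon T)^r\nor\varphi_r^r$. This implies the claim.

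\emph{Case (H2).} Here $\sigma_j^2\le\varepsilon^2\tau_j\delta_j$. Apply Lemma \ref{hardy.lem} with $\eta_j=\sigma_j\varphi_j/\tau_j$, so that $u_j=\psi_j$. Together with Lemma \ref{duhamel.lem}, it gives
\[
Y\le\varepsilon\Big(\E\sum_{j<k}\delta_j\nor{\varphi_j}_{2,j}^2\Big)^{1/2}\le\varepsilon\big(\sqrt T\nor\varphi_2+6Y\big).
\]
Since $\varepsilon\le1/8$, we get $Y\le4\varepsilon\sqrt T\nor\varphi_2$. By \eqref{sum.eq}, $\E\nor{\psi_k}_{2,k}^2\le TY^2$.

\emph{Case (H3).} By \eqref{schur.eq}, for $j\le k$ and every $p$,
\begin{equation}\label{three.eq}
\big\||S_j|\big\|_{\ell_p(\mu_j)\to\ell_p(\mu)}\le\prod_{i<j}(1+2\alpha_i\sigma_i)\le3.
\end{equation}
By duality $\nor{\varphi_j}_{r,j}\le3\nor\varphi_r$. The claim follows from \eqref{sum.eq} if $r<\infty$, and directly from \eqref{psi.eq} if $r=\infty$.
\end{proof}

\subsection{Approximation error.}

\begin{theo}[Jackson's inequality]\label{jackson.theo}
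Let $k$ be a stopping level with $t_k\le T$, and assume (H1), (H2) or (H3). For every signal $f$,
\begin{equation}\label{jackson.eq}
\big\|\E|f-\tilde f_k|\big\|_p\le\Big(1+\frac C\kappa\Big)T\nor{Lf}_p\le2T\nor{Lf}_p.
\end{equation}
If moreover $p=2$, $t_k=T$ almost surely and $f=e_i$, then
\[
\big\|\E|f-\tilde f_k|\big\|_2\ge\Big(\frac1{1+T\lambda_i}-\frac C\kappa\Big)T\nor{Lf}_2.
\]
\end{theo}

\begin{proof}
We split the error into three terms:
\begin{equation}\label{split.eq}
f-\tilde f_k=(f-\Pi_kf)+\Pi_k(f-f_k)+(\Pi_k-S_k)f_k.
\end{equation}

The first term is $G_kLf$, so its mean absolute value is at most $\E[G_k]|Lf|$. The matrix $\E[G_k]$ is nonnegative and self-adjoint, and its rows sum to at most $T$ by Proposition \ref{hit.prop}. By \eqref{schur.eq}, this term contributes at most $T\nor{Lf}_p$.

For the second term, Lemma \ref{smooth.lem} and $\Pi_k=\Pi_j\Pi_k$ give
\[
\E|\Pi_k(f-f_k)|\le\E\sum_{j<k}\sigma_j\,\Pi_j\,\E_j[\Pi_k]\,|z_j|.
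\]
On $\{j<k\}$, the restriction of $\E_j[\Pi_k]$ to $\XX_j\times\XX_j$ is stochastic. It preserves $\mu_j$, since $\mu_j\E_j[\Pi_k]=\E_j[\mu_k]=\mu_j$. It is therefore a contraction of $\ell_p(\mu_j)$. By Lemma \ref{smooth.lem}, the second term contributes at most $\E[s_k]\nor{Lf}_p\le(T/\kappa)\nor{Lf}_p$.

For the third term, let $\varphi\ge0$ with $\nor\varphi_{p^*}=1$. Lemmas \ref{smooth.lem} and \ref{duhamel.lem} and Proposition \ref{stab.prop} give
\[
\bra{\varphi,\E|(\Pi_k-S_k)f_k|}\le\E\big[\nor{\psi_k}_{p^*,k}\nor{L_kf_k}_{p,k}\big]\le(C-1)\frac T\kappa\nor{Lf}_p.
\]
Taking the supremum over $\varphi$ completes the proof of \eqref{jackson.eq}.

If $t_k=T$, the Cauchy--Schwarz inequality and \eqref{diag.eq} give
\[
\big\|\E|e_i-\Pi_ke_i|\big\|_2\ge1-\E\bra{e_i,\Pi_ke_i}\ge\frac{T\lambda_i}{1+T\lambda_i}.
\]
The other two terms of \eqref{split.eq} contribute at most $(C/\kappa)T\lambda_i$, which proves the lower bound.
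\end{proof}

\noindent\emph{Remark.} For $k=1$ we have $\psi_1=\varphi/q'$, and no hypothesis is needed to bound it. The same proof then gives $\|\E|f-\bar R\bar f|\|_p\le(1/q+2/q')\nor{Lf}_p$, for all $q,q'>0$ and $1\le p\le\infty$. This is a bound on the unmodified step of \cite{ACGM}.

\begin{prop}[Mean square error]\label{ms.prop}
Let $k$ be a stopping level with $t_k\le T$. Then $\E\nor{f-\Pi_kf}_2^2\le4T\EE(f)$. Under (H3), $\E\|f-\tilde f_k\|_2^2\le16\,T\EE(f)$.
\end{prop}

\begin{proof}
Let $U_j=\sum_{x,y}\mu(x)\Pi_j(x,y)(f(x)-f(y))^2$, so that $U_0=0$ and $\nor{f-\Pi_jf}_2^2\le U_j$. Write $D=\EE_j(f)$ and $D'=\E_j[\EE_{j+1}(f)]$. By \eqref{mart.eq} and the spectral theorem,
\[
\bra{f,f-K_jf}_j=\tau_jD',\qquad\nor{f-K_jf}_{2,j}^2\le\tau_j(D-D').
\]
Since $\E_j[\Pi_{j+1}]=\Pi_jK_j$, expanding the square and applying the Cauchy--Schwarz inequality to the cross term gives
\[
\E_j[U_{j+1}]\le U_j+2\tau_jD'+2\sqrt{\tau_jU_j(D-D')}.
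\]
Set $a_j=2T-t_j$. We have $2a_{j+1}\sqrt{\tau_jU_j(D-D')}\le\tau_jU_j+a_{j+1}^2(D-D')$. On $\{j<k\}$ it follows that
\[
\E_j[a_{j+1}U_{j+1}+a_{j+1}^2\EE_{j+1}(f)]\le a_jU_j+(a_{j+1}^2+2a_{j+1}\tau_j)D\le a_jU_j+a_j^2\EE_j(f).
\]
Hence $T\,\E[U_k]\le4T^2\EE(f)$, which is the first claim.

Assume (H3), so that $s_k\le T/4$ and $\sum_{j<k}2\alpha_j\sigma_j\le1$. We have $\nor{L_ju}_{2,j}^2\le2\alpha_j\EE_j(u)$ for all $u$, and $\EE_j(\Pi_kf_k)=\EE_k(f_k)$. By Lemma \ref{smooth.lem}, both $\nor{z_j}_{2,j}^2$ and $\nor{L_j\Pi_kf_k}_{2,j}^2$ are thus at most $2\alpha_j\EE(f)$. By \eqref{sum.eq}, the second term of \eqref{split.eq} has mean square norm at most $T\EE(f)/4$. By \eqref{duhamel.eq} and \eqref{three.eq}, the third term has norm at most
\[
3\sum_{j<k}\sigma_j\sqrt{2\alpha_j\EE(f)}\le\tfrac32\sqrt{T\EE(f)}.
\]
Minkowski's inequality gives the constant $(2+\frac12+\frac32)^2=16$.
\end{proof}

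\subsection{Analysis operator.}
The authors of \cite[Section 5.1]{ACGM} do not expect the conditioning of the multilevel transform to be independent of the size of the graph. With sweeping and suitable weights, an averaged form of this independence does hold. For $\lambda\ge0$ set
\[
\omega_j(\lambda)=1+4s_jq'_j+2s_j\lambda+\frac{2s_{j+1}(q'_j)^2}{q_j+\lambda},
\]
and define
\[
N_k(f)=\nor{f_k}_{2,k}^2+2s_k\EE_k(f_k)+\sum_{j<k}\omega_j(0)\sum_{x\in\brX_j}\frac{\mu_j(x)}{1-K_j(x,x)}\,g_{j+1}(x)^2.
\]

\begin{prop}[Plancherel estimate]\label{planch.prop}
Let $k$ be a stopping level, and assume $\alpha_j\le a\min(q_j,q'_j)$ for $j<k$. For every signal $f$,
\[
\frac1{1+a}\nor f_2^2\le\E[N_k(f)]\le(1+2a)\nor f_2^2.
\]
\end{prop}

\begin{proof}
Let $V_j=\nor{f_j}_{2,j}^2+2s_j\EE_j(f_j)$. We express $V_j-\E_j[V_{j+1}]$ as a quadratic form in $K'_jf_j$. By \eqref{mart.eq}, its multiplier at an eigenvalue $\lambda$ of $L_j$ is
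\[
(1+2s_j\lambda)(1+\sigma_j\lambda)^2-1-\frac{2s_{j+1}\lambda}{1+\tau_j\lambda}=\sigma_j^2\lambda^2\omega_j(\lambda).
\]
Summing over $j<k$ gives the identity
\[
\nor f_2^2=\E\Big[V_k+\sum_{j<k}\sigma_j^2\bra{z_j,\omega_j(L_j)z_j}_j\Big].
\]
Given $\FF_j$, a vertex $x\in\XX_j$ belongs to $\brX_j$ with probability $1-K_j(x,x)$. This is positive unless $|\XX_j|=1$, in which case $z_j=0$. Since $g_{j+1}=-\sigma_jz_j$ on $\brX_j$,
\[
\E[N_k(f)]=\E\Big[V_k+\sum_{j<k}\sigma_j^2\omega_j(0)\nor{z_j}_{2,j}^2\Big].
\]
For $0\le\lambda\le2\alpha_j$ we have $q_j+\lambda\le(1+2a)q_j$ and $2s_j\lambda\le4as_jq'_j$. Hence $\omega_j(0)/(1+2a)\le\omega_j(\lambda)\le(1+a)\omega_j(0)$, and the result follows.
\end{proof}

\section{About the choice of the parameters and of the measure.}\label{choice.sec}

\subsection{Reaching a given time scale.}
In \cite{ACGM}, $q_j$ is taken of the order of $\alpha_j$. Following that choice, fix $\theta,T>0$ and set, as long as $t_j<T$,
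\begin{equation}\label{rule.eq}
q_j=\max\Big(\theta\alpha_j,\frac1{T-t_j}\Big).
\end{equation}
Since $\alpha_j\le\alpha$, we reach $t_k=T$ at a stopping level $k\le1+\theta\alpha T$. Theorem \ref{jackson.theo} and the cardinality estimate both apply at this level. Condition (H2) holds with $q'_j=8\sqrt{1+2/\theta}\,q_j$, and (H1) holds with $q'_j=3000p^*(1+2/\theta)q_j$. For instance, $\theta=1$ and $q'_j=14q_j$ suffice for $p=2$.

On $\Z/n\Z$ with unit rates, the eigenvalues are $4\sin^2(\pi l/n)\ge16l^2/n^2$, for $-n/2<l\le n/2$. Comparison with an integral gives $\E|\XX_k|\le1+\pi n/(4\sqrt T)$. With $T=(n/m)^2$, we keep at most $m+1$ coefficients on average, and the bound \eqref{jackson.eq} is $2(n/m)^2\nor{Lf}_p$.

\subsection{The position of the expectation.}
For $p>1$, no absolute constant $c$ gives $\E\|f-\tilde f_k\|_p\le cT\nor{Lf}_p$, even for $k=1$. Take the complete graph with $n$ even and $w(x,y)=1/n$. Let $f$ equal $1$ on half of the vertices and $-1$ on the others, so that $Lf=f$, and let $q=1/T$.

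Each vertex is discarded with probability $(1-1/n)T/(1+T)$. These events are pairwise negatively correlated, since the roots form a determinantal process with the symmetric kernel $K_q$ \cite{AG}. As $n\to\infty$, the discarded vertices of each sign thus make up a proportion of $\XX$ tending in probability to $T/(2+2T)$. Whatever $q'$, the function $\tilde f_1$ is constant on $\brX$, so the error is at least $1$ on one of these two sets. Hence
\[
\liminf_{n\to\infty}\E\|f-\tilde f_1\|_p\ge\big(T/(2+2T)\big)^{1/p},
\]
which is not $O(T)$ as $T\to0$.

\subsection{Why the measure has to be swept.}
The two schemes measure time differently, so we compare them at the same budget of coefficients. The original scheme treats the last vertex of a heavy cluster as a light vertex, and discards it too early.

\begin{prop}
Fix $\theta>0$. There are graphs indexed by $N\ge4$ and signals $f$ with values in $\{0,1\}$ having the following properties.
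\begin{enumerate}
\item The swept scheme with rule \eqref{rule.eq} and $T=N^{3/4}$ satisfies $\E|\XX_k|\le2+2N^{-1/4}$. For all large enough $q'_j$, it has $\|\E|f-\tilde f_k|\|_\infty\le2N^{-1/4}$.
\item Consider the original scheme, with any parameters $q_j\ge\theta\alpha_j$ and any stopping level such that $\E|\XX_k|\le2+2N^{-1/4}$. If $N$ is large enough in terms of $\theta$, then $\|\E|f-\tilde f_k|\|_\infty\ge1/3$ for all large enough $q'_j$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\XX=\CC\cup\{o,\ell\}$ with $|\CC|=N$. Give mass $N$ to $o$ and mass $1$ to every other vertex. Put conductance $N$ between any two vertices of $\CC$, conductance $1/N$ between $o$ and each vertex of $\CC$, and conductance $N^{-1/2}$ between $o$ and $\ell$. A rate is a conductance divided by the mass of the starting point, and $\mu$ is the normalized mass. For $f=\ind_\CC$ we have $\nor{Lf}_\infty=1/N$.

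(1) The functions supported in $\CC$ with zero sum give $N-1$ eigenvalues larger than $N^2$. The three other eigenfunctions are constant on $\CC$. Testing with $\ind_\ell$ shows that one of them has eigenvalue at least $N^{-1/2}$. Hence $\sum_i(1+T\lambda_i)^{-1}\le2+2N^{-1/4}$. Now apply Proposition \ref{bern.prop} and Theorem \ref{jackson.theo}.

(2) In the original scheme, the total rate of $x\in\XX_j$ is the effective conductance between $x$ and $\XX_j\setminus\{x\}$, divided by the initial mass of $x$. The rates of $o$ and $\ell$ are therefore always at most $N^{-1/2}$.

Call level $j$ \emph{full} if $\XX_j$ contains $o$ and $\ell$ and meets $\CC$. At a full level, if $|\XX_j\cap\CC|\ge2$, each vertex of $\XX_j\cap\CC$ has rate at least $N$. If $|\XX_j\cap\CC|=1$, this vertex has rate at least $1/2$, since it is joined to $o$ by $N$ edge-disjoint paths of resistance at most $2N$. In both cases $\alpha_j$ is attained in $\CC$.

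By Lemma \ref{one.lem}, a step from a full level discards a vertex of $\CC$ with conditional probability $\pi_j\ge\alpha_j/(q_j(1+2/\theta))$. It discards $o$ or $\ell$ with conditional probability at most
\[
2N^{-1/2}/q_j\le2N^{-1/2}(1+2/\theta)\,\pi_j/\alpha_j.
\]
The sum of $1/\alpha_j$ over the full levels at which a vertex of $\CC$ is discarded is at most $(N-1)/N+2\le3$. So, with probability at least $1-6N^{-1/2}(1+2/\theta)$, no step from a full level discards $o$ or $\ell$. On this event, $|\XX_k|\le2$ implies $\XX_k\cap\CC=\emptyset$, and then $\Pi_kf=0$.

By Markov's inequality, $\P[|\XX_k|\ge3]\le(\E|\XX_k|-1)/2\le1/2+N^{-1/4}$. For $x\in\CC$ we obtain
\[
\E|f(x)-\Pi_kf(x)|\ge\tfrac12-N^{-1/4}-6N^{-1/2}(1+2/\theta),
\]
which exceeds $1/3$ for large $N$. The sets $\XX_j$ do not depend on the $q'_j$, and $\tilde f_k\to\Pi_kf$ as all the $q'_j$ tend to infinity. Since there are finitely many outcomes up to level $k$, the claim follows.
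\end{proof}

\end{document}
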